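\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\dist}{dist}

\title{A Short Proof of Product Structure for Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Distel, Hickingbotham, Huynh and Wood [DMTCS 2022] showed that every $(g,d)$-framed multigraph is contained in $H\boxtimes P\boxtimes K_\ell$, where $H$ is planar with treewidth at most 3, $P$ is a path, and $\ell=\max\{2g\floor{\frac d2},d+3\floor{\frac d2}-3\}$. We give a short self-contained proof with the same bounds. We collapse a subgraph to a point, which turns the surface into a sphere, and then choose a partition greedily. The non-planarity of $K_5$ and $K_{3,3}$ replaces the usual induction over discs. No product structure theorem for planar graphs is assumed. The known consequences for graphs of Euler genus $g$, for $(g,d)$-map graphs and for $(g,1)$-planar graphs follow in a few lines.
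\end{abstract}

How much topology does it take to place a graph on a surface inside a product\footnote{The \emph{strong product} $A\boxtimes B$ has vertex-set $V(A)\times V(B)$, and two distinct vertices are adjacent if they are equal or adjacent in each coordinate. A multigraph is \emph{contained} in $X$ if its underlying simple graph is isomorphic to a subgraph of $X$. Multigraphs are finite and may have loops.} of a path and a graph of small treewidth\footnote{The \emph{treewidth} $\tw(H)$ is the least $k$ such that $H$ is a subgraph of a graph that can be built one vertex at a time, with each new vertex joined to a clique of size at most $k$. In the theorems below, adding a disjoint $K_4$ to $H$ makes its treewidth exactly 3.}? The first result of this kind concerns the plane.

\begin{thm}[\citealp{DJMMUW}]\label{Planar}
If $G$ is planar, then there is a planar graph $H$ with $\tw(H)\leq 3$ and a path $P$ such that $H\boxtimes P\boxtimes K_3$ contains $G$.
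\end{thm}

\citet{DJMMUW} used this theorem to bound the queue-number of planar graphs. They also showed that 3 is the least possible bound on the treewidth, and gave a version for other surfaces\footnote{Surfaces are compact, connected and without boundary, and embeddings have no crossings. A sphere with $a$ handles and $b$ cross-caps has \emph{Euler genus} $2a+b$. The \emph{Euler genus} of a graph is the least Euler genus of a surface in which it embeds.} in which $H$ has treewidth 4. \citet{DHHW} later found that the genus need only affect the third factor.

\begin{thm}[\citealp{DHHW}]\label{Genus}
If $G$ has Euler genus $g$, then there is a planar graph $H$ with $\tw(H)\leq 3$ and a path $P$ such that $H\boxtimes P\boxtimes K_{\max\{2g,3\}}$ contains $G$.
\end{thm}

Their main theorem is about framed graphs, a notion due in the planar case to \citet{BDGGMR}. Fix $d\geq 3$ and a multigraph $G$ embedded in a surface of Euler genus at most $g$. Call a face \emph{small} if it is an open disc whose boundary walk has length at most $d$. Let $G^{(d)}$ be obtained from $G$ by making the vertices on each small face pairwise adjacent. Then $G^{(d)}$ is a \emph{$(g,d)$-framed multigraph}.\footnote{\citet{DHHW} also require each face of $G$ to be bounded by a cycle, which we do not need. If a face bounded by a cycle is not a disc, then it can be replaced by a disc without increasing the Euler genus. So the definition here includes theirs.}

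\begin{thm}[\citealp{DHHW}]\label{Framed}
Let $g\geq 0$ and $d\geq 3$ be integers, and let $\ell:=\max\{2g\floor{\frac d2},\,d+3\floor{\frac d2}-3\}$. For each $(g,d)$-framed multigraph there is a planar graph $H$ with $\tw(H)\leq 3$ and a path $P$ such that $H\boxtimes P\boxtimes K_\ell$ contains it.
\end{thm}

This paper gives a simpler proof of Theorem~\ref{Framed}. Theorems~\ref{Planar} and~\ref{Genus} are the case $d=3$.

Two further classes are covered. Take a graph embedded in a surface of Euler genus at most $g$, and declare some of its faces to be \emph{nations}, with at most $d$ nations at each vertex. Joining two nations whenever they share a vertex gives a \emph{$(g,d)$-map graph}. A graph is \emph{$(g,1)$-planar} if it can be drawn in such a surface with no edge crossed more than once. A single reduction (Lemma~\ref{Stars}) handles both classes.

\begin{thm}[\citealp{DHHW}]\label{Apps}
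The conclusion of Theorem~\ref{Framed} holds for $(g,d)$-map graphs with the same $\ell$, and for $(g,1)$-planar graphs with $\ell=\max\{4g,7\}$.
\end{thm}

The original proof of Theorem~\ref{Framed} has two stages. The first cuts the surface open along a subgraph $Z$, checks that the resulting graph is planar, and builds a new spanning tree that runs around the cut. The second applies a lemma of \citet{DMW} on planar framed graphs. That lemma extends the proof of Theorem~\ref{Planar}, which is an induction over discs whose boundary is split into at most three paths. \citet{BDHK} use an induction of the same type, with a case analysis of how a face meets the boundary. For $g=0$ they obtain the better value $\ell=3\floor{\frac d2}+\floor{\frac d3}-1$, which we do not pursue.

We simplify both stages. First, we collapse $Z$ to a point. This yields a sphere with the same faces, and the spanning tree is simply contracted. Second, we keep track of no discs or boundary cycles. We only require each new part to be connected and adjacent to all the parts around its component. This requirement survives when the part is enlarged, so a whole face can be added to it with no further argument. The quotient is planar because it is a minor of a planar graph, and it has treewidth at most 3 because $K_5$ is not planar.

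Several ingredients are borrowed. The subgraph $Z$ is the one used by \citet{DJMMUW} and \citet{DHHW}, and comes from the tree--cotree decomposition; see \citet{Eppstein}. Colouring vertices by following a tree upwards and then finding a three-coloured face is due to \citet{PS} and \citet{DJMMUW}. Adding a face to three vertical paths, and the final layering, follow \citet{DMW} and \citet{DHHW}. The greedy scheme is the chordal partition method of \citet{RS}; see also \citet{HOQRS}. The closest earlier simplification is by \citet{ISW}, who also argue with clique minors. They derive Theorem~\ref{Planar}, apart from the planarity of $H$, from a general theorem on tree-decompositions. What we add is Lemma~\ref{Rainbow}, which lets the greedy scheme choose three vertical paths directly, and the observation that the scheme then handles frames and surfaces as well.

\section{\large Proofs}

We use Euler's formula, the Jordan curve theorem, the fact that planar graphs have no $K_5$ or $K_{3,3}$ minor, and elementary properties of faces; see \citet{MT}. The set of vertices on the boundary of a face $F$ is denoted by $V(F)$. A non-empty set of vertices is \emph{connected} if it induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them. In a rooted tree, a \emph{vertical path} is a subpath of a path that ends at the root, and its \emph{bottom} is its vertex furthest from the root.

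An \emph{$H$-partition} of $G$ is a family of disjoint, possibly empty, \emph{parts} that cover $V(G)$ and are indexed by $V(H)$, such that adjacent parts have adjacent indices. We identify each part with its index. A \emph{layering} is a partition of $V(G)$ into \emph{layers} $L_0,L_1,\dots$ such that each edge lies within one layer or joins consecutive layers.

\begin{obs}[\citealp{DJMMUW}]\label{Product}
If $G$ has an $H$-partition and a layering such that each part has at most $\ell$ vertices in each layer, then $G$ is contained in $H\boxtimes P\boxtimes K_\ell$ for some path $P$.
\end{obs}

Indeed, number the vertices in each intersection of a part and a layer, and send each vertex to its part, its layer and its number.

We begin with a variant of Sperner's lemma in which connected sets take the place of a boundary cycle.

\begin{lem}\label{Rainbow}
Let $J$ be a connected multigraph embedded in the sphere, in which every face has a boundary walk of length 3. Let $A_1,\dots,A_k$ be disjoint, connected, pairwise adjacent sets of vertices, where $k\geq1$. Let $C$ be the vertex-set of a component of $J-(A_1\cup\dots\cup A_k)$ that is adjacent to every $A_i$. Give the vertices of $A_i$ colour $i$, and colour $C$ arbitrarily with $1,\dots,k$. Then $k\leq 3$, and some face with a vertex in $C$ has vertices of all $k$ colours.
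\end{lem}

\begin{proof}
Since $J$ has no $K_5$ minor, $k\leq 3$. The case $k=1$ is trivial. If $k=2$, then a path from $A_1$ through $C$ to $A_2$ has an edge with ends of different colours, and any face incident with this edge will do.

Let $k=3$. Add each component of $J-(A_1\cup A_2\cup A_3)$ other than $C$ to some $A_i$ adjacent to it. This preserves the hypotheses and does not affect the faces with a vertex in $C$. Now every vertex is coloured.

Call an edge \emph{marked} if its ends have colours 1 and 2. There is a cycle $K$ formed by one path in each $A_i$ and three edges between these paths. Exactly one edge of $K$ is marked. Count the marked edges in the boundary walks of all the faces on one side of $K$. The edge on $K$ is counted once, and every other edge is counted twice or not at all. So one of these walks has an odd number of marked edges, and therefore has all three colours. The same holds on the other side of $K$, so two distinct faces have all three colours.

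Suppose that neither face has a vertex in $C$. Place a new vertex in each, joined to its three boundary vertices. The resulting graph is planar. But $C$ and the two new vertices are each adjacent to $A_1$, $A_2$ and $A_3$, which gives a $K_{3,3}$ minor, a contradiction.
\end{proof}

The partition itself is constructed in the following lemma.

\begin{lem}\label{Sphere}
Let $G$ be a connected multigraph embedded in the sphere, and let $T$ be a spanning tree of $G$ rooted at $z$. Then $G$ has an $H$-partition, with $H$ planar and $\tw(H)\leq 3$, such that:
\begin{enumerate}[(a),nosep]
\item for each face $F$, the parts that meet $V(F)$ form a clique in $H$;
\item one part is $\{z\}$, and each other part consists, for some face $F$, of at most three disjoint vertical paths with bottoms in $V(F)$ and possibly some further vertices of $V(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $G$ has an edge. In each face $F$ of $G$, place a new vertex $x_F$, called a \emph{hub}, and join it to every corner of $F$. Call the resulting multigraph $J$. Each face of $J$ has a boundary walk of length 3, through one hub and two (possibly equal) vertices of $G$.

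We choose disjoint connected parts of $V(J)$ one at a time, starting with $\{z\}$. Writing $S$ for the union of the parts chosen so far, we maintain two properties, both of which hold at the start:
\begin{enumerate}[(i),nosep]
\item for each component of $J-S$, the parts adjacent to it are pairwise adjacent;
\item if $x_F\in S$, then $V(F)\subseteq S$.
\end{enumerate}

Suppose that $S\neq V(J)$. Let $C$ be the vertex-set of a component of $J-S$, and let $A_1,\dots,A_k$ be the parts adjacent to $C$. Give each $v\in A_i$ colour $i$, and put $Q_v:=\emptyset$. For each $v\in C\cap V(G)$, walk from $v$ towards $z$ in $T$ until first reaching $S$. The vertices visited before reaching $S$ form a vertical path $Q_v\subseteq C$, and the vertex reached lies in some $A_i$. Give $v$ colour $i$. Finally, give each hub in $C$ the colour of one of its neighbours.

By (i) and Lemma~\ref{Rainbow}, $k\leq3$ and some face of $J$ with a vertex in $C$ has all $k$ colours. By (ii), the hub $x_F$ of this face is not in $S$, so it is in $C$. Since $x_F$ shares its colour with a neighbour, $V(F)$ contains a vertex $v_i$ of colour $i$ for each $i\in\{1,\dots,k\}$. The next part is
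\[
Y:=\{x_F\}\cup\big(V(F)\setminus S\big)\cup Q_{v_1}\cup\dots\cup Q_{v_k}.
\]
The paths $Q_{v_i}$ are disjoint, since all of $Q_{v_i}$ has colour $i$. The set $Y$ is connected through $x_F$ and avoids $S$, so $Y\subseteq C$. It is adjacent to each $A_i$: through the edge $x_Fv_i$ if $v_i\in A_i$, and through the top vertex of $Q_{v_i}$ otherwise. Hence
\begin{equation}\label{Clique}
A_1,\dots,A_k,Y\text{ are pairwise adjacent.}
\end{equation}
A component of $J-(S\cup Y)$ inside $C$ is adjacent only to parts listed in \eqref{Clique}. Every other component is unchanged and is not adjacent to $Y$. So (i) still holds. So does (ii), since $x_F$ is the only hub in $Y$.

Continue until $S=V(J)$. Let $H$ be the simple graph obtained from $J$ by contracting each part to a vertex. As a minor of $J$, it is planar. The earlier neighbours of each part $Y$ in $H$ are $A_1,\dots,A_k$, which form a clique of size at most 3. Thus $\tw(H)\leq 3$.

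Removing the hubs from the parts gives an $H$-partition of $G$ that satisfies (b). For (a), consider the step at which $x_F$ was put in a part $Y$. At that step $V(F)\subseteq A_1\cup\dots\cup A_k\cup Y$, so \eqref{Clique} gives the required clique.
\end{proof}

To pass from a general surface to the sphere, we use the following standard fact, with a proof for completeness.

\begin{lem}\label{Disc}
Let $G$ be a multigraph embedded in a surface $\Sigma$ of Euler genus $g$ so that every face is an open disc. Let $T$ be a spanning tree of $G$ rooted at $r$. Then there are $g$ edges outside $T$ with the following property. If $Z$ is the subgraph formed by $r$, these edges, and the paths in $T$ from their ends to $r$, then $\Sigma\setminus Z$ is an open disc.
\end{lem}

\begin{proof}
Suppose that there are at least two faces, and let $F$ be one of them. The edges with $F$ on exactly one side form a non-empty subgraph with all degrees even. This subgraph contains a cycle, and hence an edge outside $T$. Deleting that edge merges two open discs into one. Repeat until a single face remains. By Euler's formula, $|V(G)|-1+g$ edges remain, of which $g$ are outside $T$. Define $Z$ using these edges. What remains of $G$ is $Z$ with some trees hanging from it. Deleting these trees one leaf at a time keeps the single face an open disc.
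\end{proof}

\begin{proof}[Proof of Theorem~\ref{Framed}]
Let $G$ be embedded in a surface $\Sigma$. Since $\ell$ is non-decreasing in $g$, we may assume that $\Sigma$ has Euler genus exactly $g$. Triangulate every face that is not small, by adding vertices and edges. This only enlarges $G^{(d)}$. So we may assume that every face is small, and in particular that $G$ is connected. Let $T$ be a breadth-first spanning tree of $G$ rooted at a vertex $r$, and let $Z$ be given by Lemma~\ref{Disc}.

Collapse $Z$ to a single point $z$. The resulting space is the one-point compactification of the open disc $\Sigma\setminus Z$, so it is a sphere. In it, $G$ becomes a connected embedded multigraph $G'$ with the same faces. The edges of $Z$ disappear, and the other edges survive, possibly as loops or parallel edges. Since $T\cap Z$ is a subtree that contains $r$ and spans $Z$, the tree $T$ becomes a spanning tree $T'$ of $G'$ rooted at $z$. Every vertical path of $T'$ that avoids $z$ is a vertical path of $T$ with the same bottom.

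Apply Lemma~\ref{Sphere} to $G'$ and $T'$, and replace the part $\{z\}$ by $V(Z)$. The ends of each edge of $G^{(d)}$ lie on a common face of $G$, so their images lie on a common face of $G'$. By (a), we have an $H$-partition of $G^{(d)}$, where $H$ is planar and $\tw(H)\leq 3$.

Put $h:=\floor{\frac d2}$ and $L_i:=\{v\in V(G): ih\leq \dist_G(r,v)<(i+1)h\}$. Two vertices on a common face are at distance at most $h$ in $G$, so $L_0,L_1,\dots$ is a layering of $G^{(d)}$. As $T$ is breadth-first, a vertical path has at most $h$ vertices in each layer. The part $V(Z)$ is either $\{r\}$ or a union of at most $2g$ vertical paths, so it has at most $\max\{1,2gh\}\leq\ell$ vertices in each layer. By (b), each other part consists of $j\leq 3$ disjoint vertical paths with bottoms on one face, and at most $d-j$ further vertices of that face. So it has at most
\[
jh+d-j\leq 3h+d-3\leq\ell
\]
vertices in each layer. The theorem follows from Observation~\ref{Product}.
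\end{proof}

It remains to deduce Theorem~\ref{Apps}. \citet{DMW} and \citet{DHHW} give separate reductions of map graphs and 1-planar graphs to framed graphs. Since our faces need not be bounded by cycles, one local construction suffices.

\begin{lem}\label{Stars}
Let $W$ be a multigraph embedded in a surface $\Sigma$, and let $X$ be a set of vertices of degree at most $d$ such that no edge has both ends in $X$. Let $M$ be obtained from $W-X$ by joining any two vertices with a common neighbour in $X$. Then $M$ is contained in $G^{(d)}$ for some multigraph $G$ embedded in $\Sigma$.
\end{lem}

\begin{proof}
We may delete the vertices of $X$ with degree at most 1. At each corner of each remaining $x\in X$, say between edges $xu$ and $xv$, draw a new edge $uv$ alongside these two edges, cutting off a triangular face. Let $G$ be obtained by then deleting $X$. The triangles around $x$ merge into an open disc whose boundary walk has length $\deg_W(x)\leq d$ and visits every neighbour of $x$. So these neighbours are pairwise adjacent in $G^{(d)}$.
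\end{proof}

\begin{proof}[Proof of Theorem~\ref{Apps}]
For a map graph, let $X$ be the vertex-set of the embedded graph that defines it. Form $W$ from $X$ by placing a vertex in each nation and joining it, within that nation, once to each vertex on its boundary. For a $(g,1)$-planar graph, form $W$ by turning each crossing into a vertex of degree 4, let $X$ be the set of these vertices, and take $d=4$. In both cases the graph $M$ of Lemma~\ref{Stars} contains the given graph, and Theorem~\ref{Framed} applies.
\end{proof}

\end{document}
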